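\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\bh}{{\mathbf h}}
\newcommand{\Def}{\operatorname{def}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}

\begin{document}

\title{A Short Proof of Monin's Theorem on Generically Inconsistent Systems of Laurent Polynomials}
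\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fix finite sets $\cA_1,\ldots,\cA_k\subset\Z^n$, and consider a system of Laurent polynomial equations
\[
f_1=\ldots=f_k=0
\]
which is generic among the consistent systems with these supports. Monin proved that its zero set in $(\C^*)^n$ splits into an explicit number of pieces, all cut out by nondegenerate systems with one and the same collection of Newton polyhedra. We give a short proof of this theorem. We differentiate the equations of the variety of consistent systems and then compare dimensions. The argument needs no consistency criterion, no root count and no combinatorics of defects. Bernstein's criterion, Sturmfels' codimension formula and the uniqueness of the essential subcollection, on which the original proof relies, come out as consequences.
\end{abstract}

\section{Introduction.}

A Laurent polynomial $\sum c_ax^a$ is supported in a finite set $\cA\subset\Z^n$ if $c_a=0$ for $a\notin\cA$. Its Newton polyhedron is the convex hull of the exponents $a$ with $c_a\neq0$. Fix a collection $A=(\cA_1,\ldots,\cA_k)$ of nonempty finite subsets of $\Z^n$ and put $\Delta_i=\conv\cA_i$. For a tuple $\ff=(f_1,\ldots,f_k)$ with $f_i$ supported in $\cA_i$, write $Y(\ff)\subset(\C^*)^n$ for the solution set of
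\begin{equation}\label{eq}
f_1=\ldots=f_k=0.
\end{equation}
When the coefficients are generic, many invariants of $Y(\ff)$ can be read from the $\Delta_i$ (see \cite{Kh1}, \cite{Kh2}, \cite{DKh}). The model result is due to Bernstein, Kouchnirenko and Khovanskii \cite{B}.

\begin{Theorem}[BKK]\label{bkk}
If $k=n$ and $\ff$ is generic, then $Y(\ff)$ consists of $n!\Vol(\Delta_1,\ldots,\Delta_n)$ points, where $\Vol$ denotes the mixed volume.
\end{Theorem}

For some collections $A$ a generic system (\ref{eq}) has no solutions, and one asks instead about a system which is generic among those that have one. Monin \cite[Theorem 18]{M1} reduced this question to the classical one. He showed that the zero set of such a system is a disjoint union of $\ind(J)$ varieties given by $\Delta$-nondegenerate systems with common Newton polyhedra. Here $J$ is the essential subcollection of $A$ and $\ind(J)$ is a lattice index. The aim of this paper is a simpler proof of that result, which appears below as Theorem~\ref{main}.

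Special cases were known before \cite{M1}. Resultant hypersurfaces are treated in \cite{GKZ}, \cite{St}, \cite{DS}. Esterov described the zero set when the whole collection has the least defect, in which case the pieces are unions of shifted subtori (see \cite{E} and the account in \cite[Section 2.2]{V}). The proof in \cite{M1} starts from Bernstein's consistency criterion and Sturmfels' codimension formula. It develops the combinatorics of defects in order to extract a square subsystem, and then shows, by an induction over subgroups of the torus, that the other equations separate the roots of this subsystem. The later extension to linear series \cite{M2} uses the same combinatorics and a square subsystem, together with the consistency criterion of Kaveh and Khovanskii \cite{KK}.

We use none of these steps. Let $X$ be the closure of the set of consistent systems, and call an equation \emph{active} if membership in $X$ depends on it. The derivatives of a suitable equation of $X$ with respect to the coefficients of an active $f_i$ are proportional to the values of the monomials of $f_i$ at \emph{every} root. So the active equations vanish on a single coset of a subgroup. One chain of inequalities then shows that the active equations form the essential subcollection. The other equations are unconstrained, and the theorem follows.

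Reading a common root from the gradient of the resultant is a classical device; see \cite{GKZ} and \cite[Section 4.2]{JKSS}. It is also known that $X$ depends only on the essential equations (\cite{St} in codimension one, \cite{M2} in general). What we add is to apply the gradient argument to the ideal of $X$ in any codimension, and to apply it \emph{first}, before knowing the codimension or which equations are active. This order is what removes the preparatory work.

Section~2 fixes the notation, Sections~3 and~4 contain the proof, and Section~5 recalls how invariants are computed from the theorem. Theorem~\ref{bkk} is used only in Section~5.

\section{Preliminary facts.}

Everything in this section is standard. The topology is the Zariski topology, and a property of points of an irreducible variety is \emph{generic} if it holds on a nonempty open subset. We use two facts about a dominant morphism $V\to W$ of irreducible varieties \cite[Chapter I, \S\S5--6]{Sh}:
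\begin{itemize}
\item[(a)] the image of a nonempty open subset of $V$ contains a nonempty open subset of $W$;
\item[(b)] the fiber over a generic point is nonempty and has dimension $\dim V-\dim W$.
\end{itemize}

\subsection{Subcollections and their subgroups.}

We identify subcollections of $A$ with subsets $I\subset\{1,\ldots,k\}$. Following \cite{M1}, let $G(I)\subset\Z^n$ be the group generated by the differences $a-b$ with $a,b\in\cA_i$, $i\in I$. Let $L(I)$ be its real span, $\Lambda(I)=L(I)\cap\Z^n$, and $\pi_I\colon\R^n\to\R^n/L(I)$ the projection.

\begin{Definition}
The \emph{index} and the \emph{defect} of $I$ are
\[
\ind(I)=[\Lambda(I):G(I)],\qquad \Def(I)=\dim L(I)-|I|.
\]
The least defect of a subcollection, the empty one included, is denoted by $d(A)$. A subcollection is \emph{essential} if it is minimal under inclusion among those of defect $d(A)$.
\end{Definition}

Put
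\[
H(I)=\{t\in(\C^*)^n \mid t^a=1\text{ for all }a\in G(I)\}=\Hom(\Z^n/G(I),\C^*).
\]
Since $\Z^n/G(I)\simeq\Z^n/\Lambda(I)\oplus\Lambda(I)/G(I)$, this group consists of $\ind(I)$ cosets of the subtorus $T(I)$ with character lattice $\Z^n/\Lambda(I)$. In particular $\dim H(I)=n-\dim L(I)$.

Let $Y_I(\ff)\subset(\C^*)^n$ be the common zero set of the $f_i$ with $i\in I$. If $t\in H(I)$, $i\in I$ and $a\in\cA_i$, then $f_i(tx)=t^af_i(x)$. Hence $Y_I(\ff)$ is a union of cosets of $H(I)$.

\subsection{Incidence varieties and consistent systems.}

Let $\Omega_i$ be the space of Laurent polynomials $\sum_{a\in\cA_i}c_{i,a}x^a$. We regard it as a subspace of the space of systems $\Omega_A=\Omega_1\oplus\ldots\oplus\Omega_k$.

\begin{Definition}
The \emph{incidence variety} of $I$ is
\[
\widetilde X_I=\{(x,\ff)\in(\C^*)^n\times\Omega_A\mid x\in Y_I(\ff)\}.
\]
The closure of its projection to $\Omega_A$ is denoted by $X_I$. We write $X$ for $X_{\{1,\ldots,k\}}$.
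\end{Definition}

The variety $\widetilde X_I$ is a vector bundle of rank $\dim\Omega_A-|I|$ over $(\C^*)^n$, so $\widetilde X_I$ and $X_I$ are irreducible. All the $X_I$ lie in the same space $\Omega_A$ and contain $X$. By (a), the consistent systems contain a dense open subset of $X$. Thus a \emph{generic consistent system} is the same thing as a generic point of $X$.

\begin{Lemma}\label{dim}
We have $\codim X_I\geq-\Def(I)$. Equality holds if $Y_I(\ff)$ is a single coset of $H(I)$ for generic $\ff\in X_I$.
\end{Lemma}

\begin{proof}
By (b), $\codim X_I=|I|-n+\dim Y_I(\ff)$ for generic $\ff\in X_I$. The set $Y_I(\ff)$ is a nonempty union of cosets of $H(I)$, and each coset has dimension $n-\dim L(I)$.
\end{proof}

\subsection{Nondegenerate systems.}

Let $B=(\cB_1,\ldots,\cB_m)$ be nonempty finite sets of characters of a torus, and let $\bg=(g_1,\ldots,g_m)\in\Omega_B$. For a real linear function $\xi$ on the character lattice, the truncation $g_i^\xi$ keeps those terms of $g_i$ whose exponents minimize $\xi$ on $\cB_i$.

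\begin{Definition}
A system $\bg$ with Newton polyhedra $\conv\cB_1,\ldots,\conv\cB_m$ is \emph{$\Delta$-nondegenerate} if for every $\xi$, including $\xi=0$, the differentials of $g_1^\xi,\ldots,g_m^\xi$ are linearly independent at each of their common zeros in the torus.
\end{Definition}

\begin{Lemma}[Khovanskii \cite{Kh1}]\label{nondeg}
A generic $\bg\in\Omega_B$ has Newton polyhedra $\conv\cB_i$ and is $\Delta$-nondegenerate.
\end{Lemma}

\begin{proof}
We recall the usual argument. Generically no coefficient vanishes, which gives the polyhedra. There are finitely many truncation maps, each a linear surjection onto a space of the same kind as $\Omega_B$, so it suffices to treat $\xi=0$. The variety $\{(y,\bg)\mid\bg(y)=0\}$ is smooth, with tangent spaces $\{(v,\bh)\mid d_y\bg(v)+\bh(y)=0\}$. By the algebraic Sard theorem \cite[Corollary III.10.7]{H}, a generic $\bg$ is a regular value of its projection to $\Omega_B$. For such $\bg$ and any root $y$, the equation $d_y\bg(v)=-\bh(y)$ is solvable for every $\bh\in\Omega_B$. As $\bh(y)$ ranges over all of $\C^m$, the map $d_y\bg$ is onto.
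\end{proof}

\section{Active equations and the essential subcollection.}\label{active}

\subsection{Zero set of the active equations.}

\begin{Definition}
An index $i$ is \emph{active} if $X+\Omega_i\not\subset X$. The set of active indices is denoted by $S$.
\end{Definition}

\begin{Lemma}\label{cyl}
The equality $X_I=X$ holds if and only if $S\subset I$.
\end{Lemma}

\begin{proof}
For $i\notin I$ we have $X_I+\Omega_i=X_I$, so $X_I=X$ implies $S\subset I$. Conversely, let $S\subset I$ and $Y_I(\ff)\neq\varnothing$. Replacing every $f_i$ with $i\notin I$ by zero gives a consistent system. These indices are not active, so we can put the $f_i$ back one at a time without leaving $X$. Thus $\ff\in X$, and taking the closure gives $X_I\subset X$.
\end{proof}

The next proposition is the central step.

\begin{Proposition}\label{coset}
For generic $\ff\in X$ the set $Y_S(\ff)$ is a single coset of $H(S)$.
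\end{Proposition}

\begin{proof}
Let $i\in S$. If the ideal of $X$ were closed under the directional derivatives $\partial_g$, $g\in\Omega_i$, then for each $P$ in this ideal and each $\ff\in X$ we would have
\[
P(\ff+g)=\sum_{j\geq0}\frac{1}{j!}\,\partial_g^{\,j}P(\ff)=0,
\]
and $i$ would not be active. So there is a polynomial $P_i$ vanishing on $X$ such that the linear form $\ell_i=d_\ff P_i|_{\Omega_i}$ is nonzero for some, and hence for generic, $\ff\in X$.

Take any consistent $\ff$ at which all the forms $\ell_i$, $i\in S$, are nonzero, and let $x\in Y_S(\ff)$. If $g\in\Omega_i$ vanishes at $x$, then $x\in Y_S(\ff+\lambda g)$ for all $\lambda\in\C$. So the line $\ff+\C g$ lies in $X_S$, which equals $X$ by Lemma~\ref{cyl}. Therefore $\ell_i(g)=0$. This shows that $\ell_i$ is a nonzero multiple of evaluation at $x$. In homogeneous coordinates,
\begin{equation}\label{grad}
\big[\,x^a\,\big]_{a\in\cA_i}=\Big[\,\frac{\partial P_i}{\partial c_{i,a}}(\ff)\,\Big]_{a\in\cA_i}\qquad(i\in S).
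\end{equation}
The right side does not involve $x$. Hence any $x,x'\in Y_S(\ff)$ satisfy $(x/x')^{a-b}=1$ for all $a,b\in\cA_i$ and $i\in S$, that is, $x/x'\in H(S)$. Since $Y_S(\ff)$ is a nonempty union of cosets of $H(S)$, it is exactly one coset.
\end{proof}

\subsection{The active equations are the essential ones.}

\begin{Proposition}\label{ess}
The set $S$ is the unique essential subcollection of $A$, and $\codim X=-d(A)$.
\end{Proposition}

\begin{proof}
Since $X=X_S$, Proposition~\ref{coset} and Lemma~\ref{dim} give $\codim X=-\Def(S)$. For any $I$, Lemma~\ref{dim} and the inclusion $X\subset X_I$ give
\[
-\Def(I)\leq\codim X_I\leq\codim X=-\Def(S).
\]
So $\Def(S)=d(A)$. If also $\Def(I)=d(A)$, then the irreducible varieties $X\subset X_I$ have equal dimension. They therefore coincide, and $S\subset I$ by Lemma~\ref{cyl}.
\end{proof}

\begin{Remark}
The equality $\codim X=-d(A)$ is Sturmfels' formula \cite[Theorem 1.1]{St}. It contains Bernstein's criterion: a generic system is consistent exactly when no defect is negative.
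\end{Remark}

\section{The main theorem.}

Let $J$ be the essential subcollection of $A$. The monomial $x^a$ restricts on the torus $T(J)$ to the character $\pi_J(a)\in\Z^n/\Lambda(J)$. Put $B=(\pi_J(\cA_i))_{i\notin J}$, so that a system $\bg\in\Omega_B$ has a zero set $Y(\bg)\subset T(J)$.

\begin{Theorem}[Monin]\label{main}
Let $A=(\cA_1,\ldots,\cA_k)$ be any collection of nonempty finite subsets of $\Z^n$, let $J$ be its essential subcollection, and put $r=\ind(J)$. The zero set of a generic consistent system $\ff\in\Omega_A$ is a disjoint union of $r$ nonempty varieties,
\begin{equation}\label{dec}
Y(\ff)=x_1Y(\bg_1)\sqcup\ldots\sqcup x_rY(\bg_r),
\end{equation}
where $x_1,\ldots,x_r\in(\C^*)^n$ lie in distinct cosets of $T(J)$, and each $\bg_s\in\Omega_B$ is a $\Delta$-nondegenerate system on $T(J)$ with Newton polyhedra $\pi_J(\Delta_i)$, $i\notin J$.

Moreover, all the $\bg_s$ can be taken in any nonempty open set $U\subset\Omega_B$ fixed in advance.
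\end{Theorem}

\begin{proof}
By Proposition~\ref{ess} we have $J=S$, and so $X_J=X$. We first fix $U$ and obtain (\ref{dec}) with all $\bg_s\in U$. Choose representatives $h_1,\ldots,h_r$ of $H(J)/T(J)$ and define morphisms
\[
\rho_s\colon\widetilde X_J\to\Omega_B,\qquad \rho_s(x,\ff)=\big(y\mapsto f_i(xh_sy)\big)_{i\notin J},\qquad y\in T(J).
\]
Each $\rho_s$ is onto, because the $f_i$ with $i\notin J$ are unconstrained on $\widetilde X_J$ and the monomial with exponent $a$ goes to a nonzero multiple of $y^{\pi_J(a)}$. As $\widetilde X_J$ is irreducible, the open set $\bigcap_s\rho_s^{-1}(U)$ is nonempty. By (a), for generic $\ff\in X_J=X$ there is thus a point $x\in Y_J(\ff)$ such that $\bg_s=\rho_s(x,\ff)$ lies in $U$ for every $s$. Put $x_s=xh_s$. By Proposition~\ref{coset},
\[
Y_J(\ff)=xH(J)=x_1T(J)\sqcup\ldots\sqcup x_rT(J).
\]
Imposing the equations $f_i=0$, $i\notin J$, on each coset gives (\ref{dec}).

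The left side of (\ref{dec}) is nonempty, so every nonempty open $U\subset\Omega_B$ contains a consistent system. By (a), applied to the incidence variety of $B$, a generic system in $\Omega_B$ is consistent. Together with Lemma~\ref{nondeg}, this lets us shrink $U$ at the outset so that all its members are consistent and $\Delta$-nondegenerate, with Newton polyhedra $\conv\pi_J(\cA_i)=\pi_J(\Delta_i)$.
\end{proof}

\section{Discrete invariants.}

By Theorem~\ref{main}, an invariant which is additive over disjoint closed pieces, and which is constant for generic systems in $\Omega_B$, equals $\ind(J)$ times that constant on a generic nonempty $Y(\ff)$. This yields the formulas of \cite[Section 5]{M1} for the number of roots, the Euler characteristic and the genus. We record the first one.

\begin{Corollary}\label{roots}
Suppose that $d(A)=n-k$, and put $m=k-|J|$. A generic consistent system has
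\[
\ind(J)\cdot m!\,\Vol\big((\pi_J(\Delta_i))_{i\notin J}\big)
\]
roots. The mixed volume is normalized by the lattice $\Z^n/\Lambda(J)$ and is taken to be $1$ if $m=0$.
\end{Corollary}

\begin{proof}
From $\dim L(J)-|J|=n-k$ we get $\dim T(J)=m$, so the systems in $\Omega_B$ are square. Apply Theorem~\ref{main} with an open set $U$ on which Theorem~\ref{bkk} holds.
\end{proof}

\begin{Example}
On the torus with coordinates $u,v$ take
\[
f_1=a_0+a_1u^2,\qquad f_2=b_0+b_1u^2,\qquad f_3=c_0+c_1u+c_2v.
\]
Here $X$ is given by $P=a_0b_1-a_1b_0$, so the active indices are $1$ and $2$. For $i=1$, formula (\ref{grad}) reads $[1:u^2]=[b_1:-b_0]$. This defines one coset of $H(J)=\{\pm1\}\times\C^*$. On each of its two components $f_3$ becomes a linear polynomial in $v$, so a generic consistent system has two roots, as Corollary~\ref{roots} predicts.
\end{Example}

\end{document}
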